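# Self-injective semigroup rings: Okniński's problem and Faith's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that if a semigroup ring over a nonzero ring is right self-injective, then the semigroup is finite. This solves a problem of Okniński and extends Renault's theorem from groups to all semigroups. The main tool is a Baire category argument, which also shows that every one-sided perfect, right self-injective ring is semiprimary. We then prove Faith's conjecture, that such a ring is quasi-Frobenius, whenever its residue division rings have dimension less than $2^{\aleph_0}$ over their centres. In particular, the conjecture holds for all PI rings.

## 1. Introduction

The Dedekind–Frobenius determinant $\theta_S=\det(x_{st})_{s,t\in S}$ of a finite semigroup is nonzero exactly when $\mathbb C[S]$ is a Frobenius algebra. Steinberg [St] factored it for commutative and for inverse semigroups. His work belongs to a programme, going back to Ponizovskiĭ and Wenger, of deciding which semigroup algebras are Frobenius or, more generally, self-injective. The basic open question in this programme is whether the finite case is the only case.

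**Okniński's problem** ([Ok2]; see also [GG2]). *If the semigroup algebra $K[S]$ is right self-injective, must $S$ be finite?*

For groups the answer is yes: $R[G]$ is right self-injective if and only if $R$ is right self-injective and $G$ is finite (Connell [Co], Renault [Re]). Positive answers were also known for:

- inverse semigroups (Kozhukhov [Kz]);
- countable semigroups (via Lawrence [Lw]);
- regular semigroups (Okniński [Ok1], [Ok2, Ch. 16]);
- strict right ample, IC abundant and related semigroups (Guo and Guo [GG1, GG2]).

We settle the problem in general. If $S$ has a zero, $R_0[S]$ denotes the contracted semigroup ring. Semigroup rings need not have an identity; §3 gives the meaning of self-injectivity in that case.

**Theorem A.** *Let $R$ be a nonzero ring and $S$ a semigroup. If $R[S]$, or $R_0[S]$ when $S$ has a zero, is right self-injective, then $S$ is finite.*

Thus every right self-injective algebra with a multiplicative basis is finite-dimensional.

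The obstacle to Theorem A is related to a well-known problem in ring theory. Osofsky [Os] proved that a one-sided perfect ring that is self-injective on both sides is quasi-Frobenius (QF).

**Faith's conjecture** (see [ANY]). *A left or right perfect, right self-injective ring is QF.*

The conjecture is open even for semiprimary rings [PD]. For a semiprimary ring $R$ with radical $J$, Koike [Ko] proved it when $R/J$ is countable. Iovanov [Io] proved it for semiprimary $R$ when the simple modules are countably generated over the centre of $R$, and when $R$ is a $K$-algebra with $\dim_K R/J<|K|$. We show that the perfect and semiprimary forms of the conjecture are equivalent, and we prove the conjecture for a much larger class of rings.

**Theorem B.** *A left or right perfect, right self-injective ring is semiprimary.*

**Theorem C.** *Let $R$ be left or right perfect and right self-injective, with $R/J\cong\prod_i M_{n_i}(D_i)$ for division rings $D_i$. If $R$ is not QF, then for some $i$ the dimension $\lambda$ of $D_i$ over its centre is infinite and satisfies*
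$$\lambda=|D_i|=\lambda^{\aleph_0}.$$
*In particular, $R$ is QF if every $D_i$ has dimension less than $2^{\aleph_0}$ over its centre. This includes the case where $R/J$ is a PI ring.*

Theorem C contains the results of Koike and Iovanov just quoted. It needs no ground field, and the centres of the $D_i$ need not be related to the centre of $R$. We do not settle Faith's conjecture for the remaining division rings.

Finally, we extend the Connell–Renault theorem to all monoids. In §5 we attach to each finite monoid $M$ an integer $\delta(M)\ge0$, computable from its multiplication table. It equals $1$ for groups.

**Theorem D.** *Let $R$ be a nonzero ring and $M$ a monoid. Then $R[M]$ is right self-injective if and only if $R$ is right self-injective, $M$ is finite, and $\delta(M)$ is invertible in $R$. If $M$ is commutative, $\delta(M)$ may be replaced by the greatest common divisor of the coefficients of $\theta_M$.*

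So for an arbitrary commutative monoid, $\mathbb C[M]$ is self-injective if and only if $M$ is finite and the explicit product for $\theta_M$ in [St, §6] is nonzero.

### Conventions and standard facts

Rings other than semigroup rings have an identity. We write $J$ for the Jacobson radical, and $\ell(\cdot)$ and $r(\cdot)$ for left and right annihilators.

An ideal $N$ is *right T-nilpotent* if for every sequence $a_1,a_2,\ldots$ in $N$ some product $a_n\cdots a_1$ is zero. Left T-nilpotence uses $a_1\cdots a_n$ instead. A ring with $R/J$ semisimple is *right (left) perfect* if $J$ is right (left) T-nilpotent, and *semiprimary* if $J$ is nilpotent. A ring is *QF* if it is right artinian and right self-injective.

We use basic facts about injective modules and semiperfect rings from [La1, La2], and the following results.

- **Bass** [La1, (23.20)]. The following are equivalent: $R$ is right perfect; $R$ has the descending chain condition (DCC) on principal left ideals; $R$ has no infinite set of nonzero orthogonal idempotents and every nonzero left module has a simple submodule.
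- **Erdős–Kaplansky** [Ja, Ch. IX]. If $D$ is a division ring and $I$ is infinite, then $D^I$ has dimension $|D|^{|I|}$ over $D$ on either side.
- **Renault–Woods** [Re, Wo]. If a group algebra $K[H]$ is right perfect, then $H$ is finite.
- **Green** [CP, Theorem 2.16]. An element $w$ of a monoid $T$ with $w\in Tw^2\cap w^2T$ lies in a subgroup of $T$. The identity of a subgroup may be any idempotent.

## 2. Perfect self-injective rings are semiprimary

**Lemma 2.1.** *Let $M$ be an injective right $\Lambda$-module and let $\Gamma=\operatorname{End}_\Lambda(M)$ act on the left. Let $N$ be a left or right T-nilpotent ideal of $\Gamma$, and put $M_n=\{x\in M:N^nx=0\}$. Suppose that every $\gamma\in\Gamma$ with $\gamma M_1=0$ lies in $N$. Then $M_k=M_{k+1}$ for some $k\geq 1$.*

*Proof.* We treat right T-nilpotence; for the other case, reverse the products. The $M_n$ form an ascending chain of $\Gamma$-$\Lambda$-subbimodules. Let $M_\infty$ be their union, and put
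$$X=\{\xi\in\operatorname{Hom}_\Lambda(M_\infty,M):\xi M_1=0\}.$$
By injectivity and the hypothesis, $X$ consists exactly of the restrictions of elements of $N$. Hence its elements preserve every $M_n$, and $X$ is a right T-nilpotent ring without identity.

Give distinct $\xi,\eta\in X$ the distance $2^{-n}$, where $n$ is least such that they differ on $M_n$. A Cauchy sequence is eventually constant on each $M_n$, so $X$ is complete. Multiplication is continuous, because $\xi\eta|_{M_n}$ depends only on $\xi|_{M_n}$ and $\eta|_{M_n}$. The subgroups $U_n=\{\xi:\xi M_n=0\}$ form a base of neighbourhoods of $0$.

By T-nilpotence, the completely metrizable space $X^{\mathbb N}$ is the union of the closed sets
$$Z_q=\{(\xi_i):\xi_q\cdots\xi_1=0\},\qquad q\ge1.$$
By Baire's theorem some $Z_q$ has an interior point. So there are $\alpha_1,\ldots,\alpha_q\in X$ and $n\ge1$ such that
$$(\alpha_q+u_q)\cdots(\alpha_1+u_1)=0\qquad\text{for all }u_1,\ldots,u_q\in U_n.$$
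Writing $u_i=(\alpha_i+u_i)-\alpha_i$ expresses $u_q\cdots u_1$ as a signed sum of products of this form. Therefore $U_n^q=0$. Elements of $N^n$ restrict to elements of $U_n$, so $N^{nq}M_\infty=0$. That is, $M_\infty=M_{nq}$. ∎

**Proposition 2.2.** *Let $\Lambda$ be right perfect, and write $1=e_1+\cdots+e_m$ with orthogonal local idempotents. If each $e_i\Lambda$ is injective or simple, then $\Lambda$ is semiprimary.*

*Proof.* We first show that each $e_iJe_i$ is nilpotent. If $e_i\Lambda$ is simple, then $e_iJ=0$.

Suppose $M=e_i\Lambda$ is injective. The ring $\Gamma=e_i\Lambda e_i$ is local and right perfect, with radical $N=e_iJe_i$. So every nonzero left $\Gamma$-module has a nonzero element killed by $N$. In particular $M_1\ne0$, so the annihilator of $M_1$ is a proper ideal of $\Gamma$ and lies in $N$. Lemma 2.1 gives $M_k=M_{k+1}$. Then no nonzero element of $M/M_k$ is killed by $N$. Hence $M=M_k$ and $N^k=0$.

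Choose $k$ with $(e_iJe_i)^k=0$ for all $i$. In a product $e_{i_0}Je_{i_1}J\cdots Je_{i_{mk}}$ some index occurs at least $k+1$ times, so the product is zero. Thus $J^{mk}=0$. ∎

The next lemma is classical [Os, Ka]. We include its short proof.

**Lemma 2.3.** *Let $R$ be left perfect and right self-injective, with right socle $\Sigma$. Then every simple right module embeds in $R$, and $\operatorname{Hom}_R(M,R)\neq0$ for every nonzero right module $M$. Moreover, $\ell(\Sigma)=J$ and $\ell(J)=\Sigma=r(J)$.*

*Proof.* Every right module has essential socle. Each indecomposable projective $eR$ is injective, so it is the injective hull of a simple module. There are equally many isomorphism classes of such projectives and of simple modules, and this number is finite. So every simple module embeds in $R$. A nonzero module has a simple subquotient, so injectivity gives it a nonzero map to $R$.

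The radical of $R=\operatorname{End}(R_R)$ consists of the maps with essential kernel, so $J=\ell(\Sigma)$. Since $R/J$ is semisimple, $\ell(J)=\Sigma$ and $r(J)$ is the left socle. We have just seen that $\Sigma\subseteq r(J)$.

Conversely, let $Ra$ be a simple left ideal. Choose a map $aR\to R$ with simple image. It is left multiplication by some $c$, so $0\neq ca\in\Sigma$. Then $a\in Rca\subseteq\Sigma$. ∎

**Proof of Theorem B.** The right perfect case follows from Proposition 2.2. Let $R$ be left perfect. By Lemma 2.3 and induction, $\ell(J^n)=r(J^n)$ for all $n$, because
$$xJ^{n+1}=0\iff J^nxJ=0\iff J^{n+1}x=0.$$
Since $\ell(r(J))=J$, Lemma 2.1 applies to $M=R_R$ and $N=J$. It gives $\ell(J^k)=\ell(J^{k+1})$ for some $k$. The right module $R/\ell(J^k)$ then has zero socle, so it is zero. Hence $J^k=0$. ∎

## 3. Proof of Theorem A

An ordinary semigroup ring is the contracted ring of the semigroup with a new zero adjoined. So let $S\neq\{0\}$ be a semigroup with zero, and let $S^1$ be $S$ with a new identity adjoined. Put
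$$A=R_0[S],\qquad \Lambda=R_0[S^1].$$
We call $A$ *right self-injective* if it is injective as a right $\Lambda$-module. If $A$ has an identity, then $\Lambda\cong A\times R$ and this is the usual notion. We use only the following consequence, which also holds if $A$ is injective in the category of all right $A$-modules.

> $(*)$ Every $\Lambda$-homomorphism from a submodule of $A_\Lambda$ to $A$ is left multiplication by an element of $A$.

**Lemma 3.1.** *Suppose $R_0[S]$ satisfies $(*)$. If a prime $p$ is not invertible in $R$, then $(\mathbb F_p)_0[S]$ satisfies $(*)$. If all primes are invertible in $R$, then $\mathbb Q_0[S]$ satisfies $(*)$.*

*Proof.* If $R$ has no $p$-torsion, then the map $pA\to A$, $pa\mapsto a$, is left multiplication by some $x$. For $0\ne s\in S$, comparing coefficients in $pxs=s$ shows that $p$ is invertible in $R$.

In the first case of the lemma, put $K=\mathbb F_p$ and $T=\{t\in R:pt=0\}$. In the second, put $K=\mathbb Q$ and $T=R$. In both cases $T$ is a nonzero ideal of $R$ and a $K$-vector space.

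Let $\varphi:I\to K_0[S]$ be a homomorphism from a $K_0[S^1]$-submodule of $K_0[S]$. Then $T\otimes_KI\subseteq T\otimes_K K_0[S]$ are $\Lambda$-submodules of $A$. So $1\otimes\varphi$ is left multiplication by some $\sum_s x_ss\in A$:
$$t\otimes\varphi(a)=\sum_s x_st\otimes sa\qquad(t\in T,\ a\in I).$$
Fix $t\ne0$ and a $K$-linear map $\pi:T\to K$ with $\pi(t)=1$. Applying $\pi\otimes1$ shows that $\varphi$ is left multiplication by $\sum_s\pi(x_st)s$. ∎

We may therefore assume that $R=K$ is a field and that $(*)$ holds. Applying $(*)$ to the identity map gives a left identity $e$ of $A$. Thus $A=e\Lambda$, and the idempotent $e_0=1-e$ satisfies $e_0\Lambda=Ke_0$.

The module $A_\Lambda$ is injective. Indeed, let $I$ be a right ideal of $\Lambda$ and $\varphi:I\to A$ a homomorphism. After subtracting a left multiplication, we may assume $\varphi(I\cap A)=0$. Then $\varphi$ factors through $(I+A)/A$, which is $0$ or $\Lambda/A$. So $\varphi$ extends to $\Lambda$.

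Steps 1–6 below show that $\Lambda$ is right perfect. They overlap with the structure theory in [Ok2, Ch. 16], and Step 4 uses an idea of Lawrence [Lw] and Zimmermann [Zi]. We give full proofs.

### Step 1. The module $A_\Lambda$ has finite uniform dimension.

Let $\|a\|$ be the size of the support of $a\in A$, so that $\|ab\|\le\|a\|\,\|b\|$. A $d$-dimensional subspace of $A$ projects isomorphically onto some $d$ coordinates, so it contains an element with $\|a\|\ge d$.

Suppose the claim fails. Then $A$ has independent submodules $X_1,X_2,\ldots$, each an infinite direct sum of nonzero submodules. Choose injective hulls $Y_n\subseteq A$ of the $X_n$. These are again independent. Each is a direct summand of the cyclic module $A$, so $Y_n=a_n\Lambda$ for some $a_n\ne0$.

The projections of $X_n$ onto its summands extend to infinitely many linearly independent maps $Y_n\to A$. So the space $\{\varphi(a_n):\varphi\in\operatorname{Hom}_\Lambda(Y_n,A)\}$ is infinite-dimensional. Choose $\varphi_n:Y_n\to A$ with $\|\varphi_n(a_n)\|>n\|a_n\|$. The map $\bigoplus_n\varphi_n$ is left multiplication by some $x\in A$. Then $\|x\|>n$ for all $n$, a contradiction.

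Consequently $1=e_0+e_1+\cdots+e_m$ with orthogonal idempotents such that $e_i\Lambda$ is indecomposable injective for $i\ge1$. All the $e_i$ are local, so $\Lambda$ is semiperfect.

### Step 2. A completeness property.

*Let $a_1,a_2,\ldots\in A$ satisfy $a_{n+1}\in\Lambda a_n$, and let $c_1,c_2,\ldots\in K$. Then there is $x\in A$ with*
$$x-\sum_{i<n}c_ia_i\in\Lambda a_n\qquad\text{for all }n.\tag{1}$$

The right annihilators $r(a_n)$ in $\Lambda$ form an ascending chain. On their union, $b\mapsto\sum_i c_ia_ib$ is a finite sum and defines a homomorphism to $A$. It is left multiplication by some $x\in A$. The element $y=x-\sum_{i<n}c_ia_i$ kills $r(a_n)$, so $a_nb\mapsto yb$ is a well-defined map $a_n\Lambda\to A$. This map is also a left multiplication, so $y\in\Lambda a_n$.

### Step 3. The monoid $S^1$ has DCC on principal left ideals.

Suppose $S^1s_1\supsetneq S^1s_2\supsetneq\cdots$. Dropping the first term, we may assume that all $s_n$ are nonzero elements of $S$. Apply (1) with $a_n=s_n$ and $c_n=1$. For $i<n$, the element $s_i$ does not occur in any element of $\Lambda s_n$. Hence every $s_i$ occurs in $x$ with coefficient $1$, which is impossible.

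### Step 4. Every subgroup of $S$ is finite.

Otherwise $S$ has a countably infinite subgroup $H$, with identity $f$. Define a linear map $\pi:\Lambda\to K[H]$ on $s\in S^1$ by $\pi(s)=sf$ if $sf\in H$, and $\pi(s)=0$ otherwise. For $h\in H$ we have $sh=(sf)h$, and this lies in $H$ if and only if $sf$ does. So $\pi$ is a retraction of right $K[H]$-modules.

By the theorems of Renault–Woods and Bass, there is a chain $K[H]a_1\supsetneq K[H]a_2\supsetneq\cdots$. Let $Y$ be the space of pairs $(y,c)\in K[H]\times K^{\mathbb N}$ such that
$$y-\sum_{i<n}c_ia_i\in K[H]a_n\qquad\text{for all }n.$$
Applying $\pi$ to (1) shows that $Y$ projects onto $K^{\mathbb N}$. The projection $Y\to K[H]$ is injective: if $y=0$ and $c_i$ is the first nonzero coordinate of $c$, then $a_i\in K[H]a_{i+1}$, which is false. So $K^{\mathbb N}$ has countable dimension, a contradiction.

### Step 5. Every $s\in S$ has a power lying in a subgroup.

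By Step 3, some power $u$ of $s$ satisfies $S^1u=S^1u^2$. So $u^2a=0$ implies $ua=0$. Thus left multiplication by $u$ is injective on $uA$, and hence on an injective hull $Y\subseteq A$ of $uA$.

We have $uY\subseteq uA\subseteq Y$. The submodule $uY\cong Y$ is a direct summand of $Y$ of the same finite uniform dimension. Hence $uY=uA=Y$, and $u^jA=uA$ for all $j\ge1$.

Put $w=u^2$. Then $w\in uA=w^2A$, and comparing supports gives $w\in w^2S$. Also $w\in S^1w^2$. By Green's theorem, $w$ lies in a subgroup.

### Step 6. Every nonzero left $\Lambda$-module $M$ has a finite-dimensional simple submodule.

Since $\Lambda/J$ is semisimple, we may replace $M$ by a nonzero submodule for which $\operatorname{Ann}(M)+J$ is as large as possible. Then:

> $(\dagger)$ An idempotent of $\Lambda$ that kills a nonzero submodule of $M$ kills $M$.

Indeed, such an idempotent $f$ lies in $\operatorname{Ann}(M)+J$, so it acts on $M$ as some $j\in J$ does. Then $(1-j)fM=0$, and so $fM=0$.

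Among the idempotents $f\in S^1$ with $fM\ne0$, choose one with $S^1f$ minimal. Let $G$ be the group of units of the monoid $T=fS^1f$. It is finite by Step 4 (and trivial if $f=1$).

Every $t\in T\setminus G$ acts nilpotently on $M$. To see this, let $t^n$ lie in a subgroup with identity $f'$. Then $ff'=f'=f'f$, and $f'\ne f$ because $t$ is not a unit of $T$. So $S^1f'\subsetneq S^1f$. Hence $f'M=0$ and $t^nM=0$.

Fix $0\ne x\in fM$. Among the $s\in T$ with $sx\ne0$, choose one with $S^1s$ minimal, and put $y=sx$. We claim that $T\setminus G$ kills $y$.

Suppose instead that $ty\ne0$ with $t\in T\setminus G$. By minimality, $s=uts$ for some $u\in S^1$. Replacing $u$ by $fuf$, we may take $u\in T$. The element $ut$ fixes $y$, so it does not act nilpotently, and therefore $ut\in G$. Then $t$ acts both injectively and nilpotently on $fM\ne0$, a contradiction.

It follows that $f\Lambda y=K[G]y$ is a nonzero finite-dimensional $f\Lambda f$-module. Let $z$ generate a simple $f\Lambda f$-submodule of it, and put $L=\Lambda z$. If $L'$ is a nonzero submodule of $L$, then $fL'\neq0$ by $(\dagger)$, so $fL'=fL$ contains $z$. Thus $L$ is simple.

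The division algebra $\operatorname{End}_\Lambda(L)$ acts on the nonzero finite-dimensional space $fL$, so it is finite-dimensional over $K$. Since $\Lambda/J$ is semisimple, $L$ is finite-dimensional over $\operatorname{End}_\Lambda(L)$. This proves Step 6.

### Step 7. The algebra $\Lambda$ is finite-dimensional.

By Steps 1 and 6 and Bass's theorem, $\Lambda$ is right perfect, and $\Lambda/J$ is finite-dimensional. By Proposition 2.2, $J$ is nilpotent. So *right* modules have essential socles, which right perfectness alone does not give. We finish with a dimension count, in the spirit of [Ko, Io].

The right module $\operatorname{Hom}_K(\Lambda e_j,K)$ is injective. Its socle is the dual of $\Lambda e_j/Je_j$, which is simple, and every simple right module arises in this way. So for each $i\ge1$ there is $\nu(i)\in\{0,\ldots,m\}$ with $e_i\Lambda\cong\operatorname{Hom}_K(\Lambda e_{\nu(i)},K)$. Hence
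$$e_i\Lambda e_j\cong\operatorname{Hom}_K(e_j\Lambda e_{\nu(i)},K)\qquad(i\ge1,\ j\ge0).\tag{2}$$

Suppose $\Lambda$ is infinite-dimensional. Choose $i,j$ so that $\dim_K e_i\Lambda e_j$ is infinite and as small as possible. Then $i\ne0$, since $\dim_Ke_0\Lambda=1$. By (2) and the Erdős–Kaplansky theorem, $\dim_K e_j\Lambda e_{\nu(i)}$ is infinite and strictly smaller. This is a contradiction, so $S$ is finite. ∎

## 4. Proof of Theorem C

Suppose $R$ is not QF. By Theorem B it is semiprimary. The hypotheses, the QF property and the division rings $D_i$ are Morita invariant. Passing to a block of the basic ring that is not QF, we may assume that $R$ is basic and indecomposable. Write $1=e_1+\cdots+e_m$ with orthogonal local idempotents. Then $R/J=\prod D_i$, where $D_i=e_iRe_i/e_iJe_i$.

### 4.1. Sections and their duals

For an $R$-bimodule $V$, put $V^*=\operatorname{Hom}(V_R,R_R)$, with $(a\varphi b)(v)=a\varphi(bv)$. For ideals $I\subseteq I'$, self-injectivity gives a bimodule isomorphism
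$$(I'/I)^*\cong\ell(I)/\ell(I').\tag{3}$$
By Lemma 2.3, the map $I\mapsto\ell(I)$ therefore reverses strict inclusions of ideals.

A *section of type $(i,j)$* is a bimodule $V$, isomorphic to some $I'/I$, with $JV=VJ=0$ and $V=e_iVe_j$. It is a $D_i$-$D_j$-bimodule. We write $\rho(V)$ for its dimension as a right $D_j$-space.

The ring $R$ has a finite chain of ideals whose factors are the sections $e_i(J^n/J^{n+1})e_j$. Call these the *layers*, and let $\kappa$ be the sum of their right dimensions. Every section has a finite filtration by subquotients of the successive layers, so
$$\rho(V)\le\kappa\qquad\text{for every section }V.\tag{4}$$
Since $R$ is not right artinian, $\kappa$ is infinite, and some layer has right dimension $\kappa$.

By Lemma 2.3, for each $j$ there is a unique $j'$ such that $P=\operatorname{soc}(e_{j'}R)$ is isomorphic to $e_jR/e_jJ$. Since $JP=0$, the module $P$ is a $D_{j'}$-$D_j$-bimodule of right dimension one. By injectivity, every endomorphism of $P_R$ is left multiplication by an element of $D_{j'}$. So $D_{j'}\cong D_j$.

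If $V$ is a section of type $(i,j)$, every map $V\to R$ has image in $P$. By (3), $V^*$ is a section of type $(j',i)$. After identifying $D_{j'}$ with $D_j$, it is the usual dual $\operatorname{Hom}_{D_j}(V,D_j)$. In particular,
$$\rho(V)=\kappa\ \Longrightarrow\ V^*\text{ has left dimension }|D_j|^\kappa.\tag{5}$$

### 4.2. All the $D_i$ have cardinality $\lambda=|R|$

This step uses counting of the kind found in [Ko, Io]. By (5), $\lambda\ge2^\kappa>\kappa$. By (4), a section of type $(i,j)$ has cardinality at most $\max(\kappa,|D_j|)$. So the set $X=\{i:|D_i|=\lambda\}$ is nonempty.

Let $V\ne0$ be a section of type $(i,j)$. Then $|D_i|\le|V|\le\max(\kappa,|D_j|)$, so $i\in X$ implies $j\in X$. Conversely, $j\in X$ implies $j'\in X$, and the same argument applied to $V^*\neq0$ gives $i\in X$.

Thus $e_iRe_j=0$ whenever exactly one of $i,j$ lies in $X$. So $\sum_{i\in X}e_i$ is central, and $X$ contains every index. Now (5) gives $\lambda^\kappa=\lambda$, and in particular $\lambda^{\aleph_0}=\lambda$.

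### 4.3. The bimodule $R$ has finite length

Suppose a layer of type $(i,j)$ contains subbimodules $W_1\subsetneq W_2\subsetneq\cdots$. Their union $W$ is a section, and $W^*=\varprojlim W_n^*$. The restriction maps $W_{n+1}^*\to W_n^*$ are surjective maps of right $D_i$-spaces with nonzero kernels. Splitting them shows that $W^*$, as a right $D_i$-space, is a product of infinitely many nonzero spaces. Therefore
$$\rho(W^*)\ge\dim_{D_i}D_i^{\mathbb N}=\lambda>\kappa,$$
contradicting (4).

So every layer, and hence $R$, has the ascending chain condition on subbimodules. Since $\ell$ reverses strict inclusions, $R$ also has DCC on ideals.

Refine the chain defining the layers to a bimodule composition series $0=I_0\subset\cdots\subset I_q=R$. The chain $R=\ell(I_0)\supsetneq\cdots\supsetneq\ell(I_q)=0$ also has length $q$, so it is a composition series too. By (3), every $(I_n/I_{n-1})^*$ is a simple bimodule.

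One of the factors $I_n/I_{n-1}$ has right dimension $\kappa$. So there is a section $V$ with $\rho(V)=\kappa$ such that both $V$ and $V^*$ are simple bimodules.

### 4.4. The centres

Let $V$ have type $(i,j)$. Write $D=D_i$ and $E=D_j$, with centres $Z$ and $F$ respectively.

Left multiplications by $Z$ and right multiplications by $F$ belong to $\operatorname{End}({}_DV_E)$, which is a division ring by Schur's lemma. Evaluation at a nonzero vector embeds this division ring $F$-linearly in $V$. So its dimension over $F$ is at most $\kappa\,[E:F]$. Hence there is a subset $Z_0\subseteq Z$ with $|Z_0|\le\kappa\,[E:F]$ such that each $z\in Z$ acts on $V$ as a finite sum
$$v\mapsto\sum_k z_kv\alpha_k,\qquad z_k\in Z_0,\ \alpha_k\in F.$$

Let $B$ be a $Z$-basis of $D$, and fix $0\ne\varphi\in V^*=\operatorname{Hom}_E(V,E)$. For $z$ as above and $b\in B$,
$$(\varphi zb)(v)=\sum_k\varphi(z_kbv)\alpha_k=\sum_k\alpha_k\,(\varphi z_kb)(v).$$
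Since $V^*$ is simple, it is spanned as a left $E$-space by $\varphi D$, and hence by the elements $\varphi z_0b$ with $z_0\in Z_0$ and $b\in B$. By (5),
$$\lambda\le\kappa\,[E:F]\,[D:Z].$$
As $\kappa<\lambda=|D|=|E|$, one of $[E:F]$ and $[D:Z]$ equals $\lambda$. Together with §4.2, this proves the main assertion.

The remaining assertions follow because $\lambda\ge2^{\aleph_0}$, and because a PI division ring is finite-dimensional over its centre by Kaplansky's theorem. ∎

## 5. Proof of Theorem D

Let $M$ be a finite monoid and put $\Omega=\mathbb Z[M]$. Make $\operatorname{Hom}_{\mathbb Z}(\Omega,\Omega)$ a right $\Omega$-module by $(\varphi a)(b)=\varphi(ab)$. The formula $\iota(a)(b)=ab$ gives an exact sequence of right $\Omega$-modules
$$0\to\Omega\xrightarrow{\ \iota\ }\operatorname{Hom}_{\mathbb Z}(\Omega,\Omega)\to C\to0.\tag{6}$$
Evaluation at $1$ splits it over $\mathbb Z$, so $C$ is a free abelian group. The abelian group $X=\operatorname{Ext}^1_\Omega(C,\Omega)$ is finitely generated. **Define** $\delta(M)=|X|$ if $X$ is finite, and $\delta(M)=0$ otherwise.

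**Sufficiency.** Let $R$ be right self-injective, with $\delta=\delta(M)$ invertible in $R$. Since $\delta$ kills the class of (6), there is an $\Omega$-homomorphism $\tau$ with $\tau\iota=\delta\cdot\mathrm{id}$. Tensoring with $R$ shows that $R[M]$ is a direct summand of
$$R\otimes_{\mathbb Z}\operatorname{Hom}_{\mathbb Z}(\Omega,\Omega)\cong\operatorname{Hom}_R(R[M],R)^{|M|}.$$
This module is coinduced from an injective right $R$-module, so it is injective.

**Prime fields.** We claim that for a prime field $K$,
$$K[M]\text{ is self-injective}\iff\delta(M)\neq0\text{ in }K.\tag{7}$$
One direction was just proved. For the other, let $Q_\bullet\to C$ be a resolution by finitely generated free $\Omega$-modules. Since $C$ is free over $\mathbb Z$, the complex $Q_\bullet\otimes K$ resolves $C\otimes K$. The universal coefficient theorem, applied to $\operatorname{Hom}_\Omega(Q_\bullet,\Omega)$, embeds $X\otimes K$ in $\operatorname{Ext}^1_{K[M]}(C\otimes K,K[M])$. If $K[M]$ is self-injective, then $X\otimes K=0$, which says that $\delta(M)\ne0$ in $K$.

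**Necessity.** Let $M$ be any monoid with $R[M]$ right self-injective. By Theorem A, $M$ is finite. Since $R[M]$ is a free left $R$-module, injective right $R[M]$-modules are injective over $R$. So the direct summand $R$ of $R[M]_R$ is injective.

By Lemma 3.1 and (7), every prime dividing $\delta(M)$ is invertible in $R$. If $\delta(M)$ were $0$, all primes would be invertible. Lemma 3.1 would then make $\mathbb Q[M]$ self-injective, contradicting (7). Hence $\delta(M)$ is invertible in $R$.

**The commutative case.** A finite-dimensional commutative algebra is self-injective if and only if it is Frobenius, and being Frobenius is unaffected by extending the ground field [La2, §§3, 16]. Over an infinite field, the algebra of a finite monoid $M$ is Frobenius if and only if $\theta_M$ is a nonzero polynomial over that field. This is Frobenius's criterion; the proof in [St, Theorem 2.1] applies verbatim.

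Apply this over $\overline{\mathbb F}_p$. By (7), a prime $p$ divides $\delta(M)$ if and only if it divides every coefficient of $\theta_M$. So $\delta(M)$ and the greatest common divisor of these coefficients have the same prime divisors, and they are invertible in the same rings. ∎

## References

- [ANY] P. Ara, W. K. Nicholson, M. F. Yousif, *A look at the Faith conjecture*, Glasgow Math. J. 42 (2000), 391–404.
- [CP] A. H. Clifford, G. B. Preston, *The Algebraic Theory of Semigroups*, Vol. I, Amer. Math. Soc., 1961.
- [Co] I. G. Connell, *On the group ring*, Canad. J. Math. 15 (1963), 650–685.
- [GG1] J. Guo, X. Guo, *Algebras of right ample semigroups*, Open Math. 16 (2018), doi:10.1515/math-2018-0075.
- [GG2] J. Guo, X. Guo, *Self-injectivity of semigroup algebras*, Open Math. 18 (2020), doi:10.1515/math-2020-0023.
- [Io] M. C. Iovanov, *On semi-primary self-injective rings and Faith's quasi-Frobenius conjecture*, Proc. Edinburgh Math. Soc. 58 (2015), 219–229.
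- [Ja] N. Jacobson, *Lectures in Abstract Algebra II: Linear Algebra*, Van Nostrand, 1953.
- [Ka] T. Kato, *Self-injective rings*, Tôhoku Math. J. 19 (1967), 485–495.
- [Ko] K. Koike, *On selfinjective semiprimary rings*, Comm. Algebra 28 (2000), 4303–4319.
- [Kz] I. B. Kozhukhov, *Self-injective semigroup rings of inverse semigroups*, Izv. Vyssh. Uchebn. Zaved. Mat. 1981, no. 2, 46–51.
- [La1] T. Y. Lam, *A First Course in Noncommutative Rings*, 2nd ed., Springer, 2001.
- [La2] T. Y. Lam, *Lectures on Modules and Rings*, Springer, 1999.
- [Lw] J. Lawrence, *A countable self-injective ring is quasi-Frobenius*, Proc. Amer. Math. Soc. 65 (1977), 217–220; erratum, 73 (1979), 140.
- [Ok1] J. Okniński, *On self-injective semigroup rings*, Arch. Math. 43 (1984), 407–411.
- [Ok2] J. Okniński, *Semigroup Algebras*, Marcel Dekker, 1991.
- [Os] B. L. Osofsky, *A generalization of quasi-Frobenius rings*, J. Algebra 4 (1966), 373–387.
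- [PD] S. Peng, G. Dai, *Finite comparison and countable injective hulls*, arXiv:2610.32544.
- [Re] G. Renault, *Sur les anneaux de groupes*, C. R. Acad. Sci. Paris Sér. A 273 (1971), 84–87; English translation, arXiv:1804.08586.
- [St] B. Steinberg, *Factoring the Dedekind–Frobenius determinant of a semigroup*, arXiv:2108.02166.
- [Wo] S. M. Woods, *On perfect group rings*, Proc. Amer. Math. Soc. 27 (1971), 49–52.
- [Zi] W. Zimmermann, *(Σ-)algebraic compactness of rings*, J. Pure Appl. Algebra 23 (1982), 319–328.
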